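\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Pd}{\mathcal{P}_d}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{re}[theo]{Remark}
\numberwithin{equation}{section}

\title{The number of views of a real algebraic manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14P25, 58K15, 68T45}

\begin{document}

\begin{abstract}
For fixed $k\le m<n$ we find the order of growth in $d$ of the largest number of topological types of stable projections to dimension $k$ of a real $m$-manifold cut out in $n$-space by $n-m$ equations of degree $d$. In particular, the bounds $O(d^{12})$ and $O(d^{18})$ for the aspect graph of a smooth surface of degree $d$ are sharp, even for opaque surfaces.
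\end{abstract}

\maketitle

\section{Introduction}

The outline of a smooth surface in $\R^3$ keeps its topological type while the eye moves inside a region of space, and changes when the eye crosses certain walls. The regions are the vertices of the \emph{aspect graph} of Koenderink and van Doorn \cite{kd}. How large can this graph be for an algebraic surface of degree $d$? More generally, how many topologically different projections can a real algebraic manifold have?

For polyhedra the answer is due to Plantinga and Dyer \cite{pd}. With $s$ faces, the largest number of aspects has order $s^6$ for parallel projections and $s^9$ for central ones. For a general smooth surface of degree $d$ the walls have degree $O(d^6)$; see \cite{kst} for the exact degrees. This gives the upper bounds $O(d^{12})$ and $O(d^{18})$ of Petitjean \cite{pet} and Rieger \cite{rie}. These bounds take into account complex events, and also events hidden from the eye, so they could have been far too large. As far as we know, no real surfaces attaining them were known, and the order of growth had not been determined in higher dimensions.

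We solve this problem for projections of $m$-dimensional complete intersections in $n$-space to a space of dimension $k\le m$. If the equations have degree $d$, then the largest number of topological types of stable projections has order
$$d^{\,k(k+1)(n-k)(n-k+1)}\qquad\text{and}\qquad d^{\,(k+1)^2(n-k)(n-k+1)}$$
for parallel and central projections, respectively (Theorem \ref{main}). The exponents do not depend on $m$, and $(m,k)$ need not lie in the nice dimensions. For surfaces in $\R^3$ the exponents are $12$ and $18$. In that case we prove that the same orders are reached by opaque surfaces, with pairwise non-homeomorphic visible contours (Theorem \ref{opaque}).

The upper bound follows the plan of Petitjean and Rieger, which is to bound the degree of the walls and then count regions. In place of a list of visual events we use Mather's stratification of jet space, together with the multijet transversality theorem for polynomial mappings of bounded degree of Farnik, Jelonek and Ruas \cite{fjr}. For the lower bound we borrow from Plantinga and Dyer the idea of placing screens of thin parallel strips one behind another. A screen made of $s$ separate ellipsoids would cost degree $2s$, and for surfaces this would give only half of each exponent. We instead place rods at the points of an oblique grid. Such a system has an equation of low degree, and its projection still looks like an evenly spaced screen.

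The paper is organized as follows. In Section \ref{secstable} we express stability of a projection in terms of the equations of the manifold. In Section \ref{secbif} we bound the degree of the bifurcation set and obtain the upper bound. In Section \ref{secrods} we construct the examples, and in Section \ref{seccount} we count their projections. Section \ref{secopaque} deals with opaque surfaces.

\section{Stable projections}\label{secstable}

Fix $1\le k\le m<n$, and put $l=n-k$ and $c=n-m$. The letter $C$ denotes positive constants which depend only on $k,m,n$. We use homogeneous coordinates $(u:v)=(u_0:\dots:u_k:v_1:\dots:v_l)$ in $\RP^n$. The chart $u_0=1$ is $\R^n$, with coordinates $y=(u_1,\dots,u_k)$ and $v$. Let $\Pd$ be the space of $c$-tuples of real forms of degree $d$ in $(u,v)$.

For a real $(k+1)\times l$ matrix $A$ put
$$\pi_A(u:v)=[u-Av]\in\RP^k .$$
This is the projection with center $\Lambda_A=\{u=Av\}$. If $A_0$ is the first row of $A$ and $A'$ consists of the other rows, then in affine coordinates
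\begin{equation}\label{proj}
\pi_A(y,v)=\frac{y-A'v}{1-A_0v}.
\end{equation}
We treat two cases at once. In the \emph{central case} $\G$ is the space of all such matrices. In the \emph{parallel case} $\G$ is the subspace $A_0=0$, all manifolds are assumed to lie in $\R^n$, and the target is $\R^k$. Thus
$$g:=\dim\G=\begin{cases} kl&\text{in the parallel case,}\\ (k+1)l&\text{in the central case.}\end{cases}$$
In either case $\G$ is a dense chart of the Grassmannian of centers.

Two mappings have the same topological type if they differ by homeomorphisms of the source and the target. A smooth mapping of a compact manifold is \emph{topologically stable} if all $C^\infty$-close mappings have the same topological type.

\begin{defi}
A closed $m$-dimensional submanifold $X\subset\RP^n$ is \emph{$d$-algebraic} if some $F\in\Pd$ vanishes on $X$ and has rank $c$ at every point of $X$. We then say that $F$ \emph{defines} $X$. By $\tau(X)$ we denote the number of topological types of topologically stable mappings $\pi_A|_X$, where $A\in\G$ and $\Lambda_A\cap X=\emptyset$.
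\end{defi}

Let $J^q(m,k)$ be the space of $q$-jets of germs $(\R^m,0)\to(\R^k,0)$. We need Mather's topological stability theorem in the following form (see \cite{mat} and \cite[Chapter IV]{gwpl}).

\begin{theo}\label{mather}
There are an integer $q\ge 1$ and a partition of the set of non-submersive jets in $J^q(m,k)$ into finitely many semialgebraic manifolds $S_i$, invariant under changes of coordinates in the source and the target, with the following property. Let $f$ be a smooth mapping from a closed $m$-manifold to a $k$-manifold. Suppose that for every $r\le k+1$ the $r$-fold $q$-jet extension of $f$ is, in local coordinates, transverse to each of the manifolds
\begin{equation}\label{T}
T=\{((y,\sigma_1),\dots,(y,\sigma_r)):\ y\in\R^k,\ \sigma_j\in S_{i_j}\}\subset(\R^k\times J^q(m,k))^r .
\end{equation}
Then $f$ is topologically stable.
\end{theo}

The $S_i$ are the singular strata of the canonical stratification, together with invariant strata of the exceptional set of jets. For large $q$ this set has codimension greater than $m$, so transversality means that $f$ avoids it. The values $r\le k+1$ suffice, because transversality for $r=k+1$ excludes $k+1$ critical points in one fiber.

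For $F\in\Pd$ and $0\le j\le k$, let $F_{A,j}$ be the mapping $F(u+Av,v)$ with $u_j=1$. We denote the other $k$ coordinates of $u$ again by $y$. Then $F_{A,j}(y,v)$ is a polynomial mapping $\C^n\to\C^c$ of degree at most $d$. In these coordinates $\pi_A$ is the mapping $(y,v)\mapsto y$.

\begin{lem}\label{W}
There is a finite collection of smooth locally closed algebraic subvarieties $W$ of the multijet spaces ${}_rJ^q(\C^n,\C^c)$, $r\le k+1$, depending only on $k,m,n$, such that:
\begin{enumerate}
\item the $r$ source points of any element of $W$ have the same coordinate $y$;
\item if $F$ defines $X$, $\Lambda_A\cap X=\emptyset$, and the multijet extensions of all $F_{A,j}$ are transverse to all $W$, then $\pi_A|_X$ is topologically stable.
\end{enumerate}
\end{lem}

\begin{proof}
Let $J^\circ\subset J^q(\R^n,\R^c)$ be the manifold of jets with value $0$ and rank $c$. Let $\mathcal D$ be the manifold of $q$-jets at $0$ of local diffeomorphisms $\phi\colon\R^m\times\R^c\to\R^n$. Define
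$$a\colon\mathcal D\to\R^k\times J^q(m,k),\qquad b\colon\mathcal D\to J^\circ$$
as follows: $a(\phi)$ is the jet of $y\circ\phi|_{\R^m}$, and $b(\phi)$ is the jet at $\phi(0)$ of the last $c$ components of $\phi^{-1}$. The mapping $a$ is the restriction of a linear surjection to an open set, and $b$ is the inversion of jets followed by such a restriction. So both are submersions, and $b$ is surjective.

If $b(\phi)=b(\phi')$, then the jet $\phi^{-1}\phi'$ preserves $\R^m$. Hence $a(\phi)$ and $a(\phi')$ differ by a change of coordinates in the source. It follows that for every $T$ as in \eqref{T} there is a semialgebraic submanifold $\tilde T\subset(J^\circ)^r$ with
\begin{equation}\label{ab}
(a^r)^{-1}(T)=(b^r)^{-1}(\tilde T).
\end{equation}

Let $f=F_{A,j}$. Near a point of $X$ choose a local diffeomorphism $\Phi$ such that $f\circ\Phi$ is the projection to $\R^c$. For $s\in\R^m$ let $\sigma(s)\in\mathcal D$ be the jet of $\Phi(s+\cdot)$. Then $a\circ\sigma$ is the jet extension of $\pi_A|_X$ in the chart $\Phi|_{\R^m}$, while $b\circ\sigma$ is $j^qf|_X$ in the same chart. Apply this at $r$ distinct points. By \eqref{ab}, the multijet extension of $\pi_A|_X$ is transverse to $T$ if and only if $(j^qf|_X)^r$ is transverse to $\tilde T$ in $(J^\circ)^r$. Now $j^qf$ is transverse to $J^\circ$, and near $X$ the preimage of $J^\circ$ is $X$. So the last condition holds if the multijet extension of $f$ is transverse to $\tilde T$.

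It remains to replace $\tilde T$ by algebraic varieties. Let $V_0$ be its complex Zariski closure. Given $V_i$, let $V_{i+1}$ be the union of the singular locus of $V_i$, its components of non-maximal dimension, and the Zariski closure of the boundary of $\tilde T\cap V_i(\R)$ in $V_i(\R)$. These varieties are defined over $\R$, and their dimensions decrease. Take as $W$ the intersections of the sets $V_i\setminus V_{i+1}$ with the multijet space. They satisfy (1), since $\tilde T$ does. Every multijet in $\tilde T$ lies in some $W$, and near this multijet $W(\R)\subset\tilde T$. Thus transversality to all $W$ implies transversality to $\tilde T$, and (2) follows from Theorem \ref{mather}.
\end{proof}

We shall apply the following result to these varieties.

\begin{theo}[{\cite[Theorem 2.5]{fjr}}]\label{fjr}
Let $W\subset{}_rJ^q(\C^n,\C^c)$ be a smooth locally closed algebraic subvariety, and let $d\ge r(q+1)-1$. Among the polynomial mappings $\C^n\to\C^c$ of degree at most $d$, those whose multijet extension is transverse to $W$ contain a Zariski open dense set.
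\end{theo}

\section{The bifurcation set}\label{secbif}

Put $d_0=(k+1)(q+1)$ and assume that $d\ge d_0$. For $F\in\Pd\otimes\C$, let $E_F\subset\G\otimes\C=\C^g$ be the set of all $A$ for which at least one of the following happens:
\begin{enumerate}
\item[(i)] the multijet extension of some $F_{A,j}$ is not transverse to some $W$;
\item[(ii)] the mapping $v\mapsto F(Av,v)$ has a zero $v\ne0$ at which its rank is less than $c$.
\end{enumerate}
The Zariski closure $\overline{E_F}$ will be called the \emph{bifurcation set}.

\begin{lem}\label{proper}
There is a Zariski open dense subset $U_d\subset\Pd$ such that $\overline{E_F}\ne\C^g$ for $F\in U_d$.
\end{lem}

\begin{proof}
The set $E=\{(F,A):A\in E_F\}$ is constructible. Fix $A$. The correspondence $F\mapsto F_{A,j}$ is a linear isomorphism onto the space of polynomial mappings of degree at most $d$. By Theorem \ref{fjr}, a general $F$ does not satisfy (i). By Bertini's theorem it does not satisfy (ii) either. Hence $E$ has positive codimension, and so does its fiber over a general $F$. Finally, the real points are Zariski dense in $\Pd\otimes\C$.
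\end{proof}

\begin{lem}\label{degree}
Let $F\in U_d$, and let $H$ be the union of the components of $\overline{E_F}$ of codimension one. Then $\deg H\le Cd^{(k+1)(l+1)}$.
\end{lem}

\begin{proof}
A general line $L\subset\C^g$ meets $E_F$ in exactly $\deg H$ points. We count those which satisfy (i) for given $j$ and $W$.

By Lemma \ref{W}(1), transversality can fail only at $r$ distinct points of the form $(y,v^1),\dots,(y,v^r)$. Its failure is a constructible condition on the $(q+1)$-multijet at these points, and this condition does not depend on $d$. The coordinates of this multijet of $F_{A,j}$ are polynomials of degree at most $2d$ in $(A,y,v^1,\dots,v^r)$. So the points to be counted form the projection of a set
$$Z\subset L\times\C^k\times(\C^l)^r\cong\C^{1+k+rl}$$
given by a fixed Boolean combination of equations of degree at most $Cd$.

By the B\'ezout inequality, the zero set of polynomials of degree at most $D$ in $\C^p$ has at most $D^p$ irreducible components (see \cite{hei}). Therefore $Z$ is a union of at most $Cd^{1+k+rl}$ irreducible locally closed sets. Each of them projects to a single point of $L$, since $E_F\cap L$ is finite. As $r\le k+1$, we have $1+k+rl\le(k+1)(l+1)$.

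The same argument in the charts $v_i=1$ shows that at most $Cd^{l}$ points of $L$ satisfy (ii).
\end{proof}

These lemmas give the upper bound.

\begin{theo}\label{upper}
For every $d\ge1$ and every $d$-algebraic manifold $X$ we have
$$\tau(X)\le Cd^{\,g(k+1)(l+1)}.$$
\end{theo}

\begin{proof}
Let $F$ define $X$. After multiplying $F$ by $(|u|^2+|v|^2)^{d_0}$ we may assume that $d\ge d_0$.

Suppose first that $F\in U_d$. The set of real $A$ with $\Lambda_A\cap X=\emptyset$ is open. At a point of its boundary $\Lambda_A$ meets $X$. The intersection is not transverse, for otherwise it would persist, so (ii) holds. Thus on each component of $\G\setminus\overline{E_F}$ the center either always meets $X$ or never does. In the second case all the projections are topologically stable by Lemma \ref{W}, and so they all have the same type. Hence $\tau(X)$ is at most the number of components of $\G\setminus\overline{E_F}$.

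There is a nonzero real polynomial $Q$ of degree at most $\deg H$ which vanishes on the real points of $H$. The real points of the other components of $\overline{E_F}$ form a closed semialgebraic set of codimension at least two, and its removal does not disconnect any connected open set. It is therefore enough to count the components of $\{Q\ne0\}$. By Warren's theorem \cite{war}, for a polynomial of degree at most $D$ on $\R^g$, $D\ge1$, their number is at most $CD^g$. The estimate now follows from Lemma \ref{degree}.

For arbitrary $F$, take finitely many topologically stable projections $\pi_{A}|_X$ of different types. A system $F'\in U_d$ close to $F$ defines a manifold $X'$, which is the image of an embedding of $X$ close to the inclusion. By stability, $\pi_A|_{X'}$ is topologically stable and has the same type as $\pi_A|_X$. So the number of the chosen projections is at most $\tau(X')$.
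\end{proof}

\section{Systems of rods}\label{secrods}

Our examples consist of $g$ \emph{groups}, indexed by $\gamma=1,\dots,g$. Each group consists of $k+1$ \emph{families} of parallel rods, indexed by $i=0,\dots,k$. The projection of a group will record, with high precision, the value of one linear form on $\G$. We first choose these forms.

\begin{lem}\label{basis}
There are points $p_\gamma\in\R^k$, vectors $b_{\gamma i}\in\R^l$ and linear forms $\ell_{\gamma i}$ on $\R^k$ such that:
\begin{enumerate}
\item for every $\gamma$ we have $\sum_i\ell_{\gamma i}=0$, and any $k$ of the forms $\ell_{\gamma i}$ are independent;
\item the points $p_\gamma$ are distinct, and any two of the vectors $b_{\gamma i}$ differ in every coordinate;
\item the forms $\lambda_\gamma(A)=\sum_i\ell_{\gamma i}\big((A_0b_{\gamma i})p_\gamma-A'b_{\gamma i}\big)$ are a basis of $\G^*$.
\end{enumerate}
\end{lem}

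\begin{proof}
Take the same forms $\ell_0,\dots,\ell_k$, satisfying (1), for all $\gamma$. The forms $A\mapsto\ell_i((A_0b)p-A'b)$, with arbitrary $i,p,b$, span $\G^*$. Indeed, a matrix annihilated by all of them satisfies $(A_0b)p=A'b$ for all $p$ and $b$, and so it is zero. Choose a basis among these forms. Each of its members is a form $\lambda_\gamma$ in which only one of the vectors $b_{\gamma i}$ is nonzero. This gives (3), and a small perturbation gives (2).
\end{proof}

The conditions of the lemma are preserved if the families of a group are renumbered. When $l=1$ we may and do assume that $b_{\gamma0}<\dots<b_{\gamma k}$.

Choose $\rho>0$ so that the closed balls of radius $3\rho$ around the points $p_\gamma$ are disjoint. Let $\Omega_\gamma$ be the open ball of radius $\rho/2$ around $p_\gamma$. Choose also vectors $w_{\gamma i}\in\R^k$ with $\ell_{\gamma i}(w_{\gamma i})=1$.

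Fix an integer $e\ge2$ and put $N=e^{l+1}$. For $\eta>0$ we attach to the family $(\gamma,i)$ affine coordinates $(s,t)\in\R^{l+1}\times\ker\ell_{\gamma i}$ on $\R^n$, given by
\begin{equation}\label{coord}
\begin{aligned}
y&=p_\gamma+\rho t+\eta N^i(s_0+es_1+\dots+e^ls_l)\,w_{\gamma i},\\
v&=b_{\gamma i}+\eta(s_1,\dots,s_l).
\end{aligned}
\end{equation}
For $0\le\beta<N$, the \emph{rod} $R_{\gamma i\beta}$ is the $(k-1)$-dimensional disc on which $s_0,\dots,s_l$ are the digits of $\beta$ in base $e$ and $|t|\le1$. The \emph{long rod} $R^*_{\gamma i\beta}$ is defined in the same way with $|t|\le2$. For $k=1$ both are points.

By \eqref{proj}, for small $A$ the projection acts on the flat $v=\mathrm{const}$ containing a rod as a homothety or a translation. Hence the image of $R^*_{\gamma i\beta}$ lies in a hyperplane $\ell_{\gamma i}=h_{\gamma i\beta}$. Here $h_{\gamma i\beta}$ is an analytic function of $(A,\eta)$ near the origin, and
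\begin{equation}\label{h}
h_{\gamma i\beta}=\ell_{\gamma i}(p_\gamma)+\ell_{\gamma i}\big((A_0b_{\gamma i})p_\gamma-A'b_{\gamma i}\big)+\eta N^i\beta+O(|A|^2+\eta^2).
\end{equation}
In this section the error terms may depend on $e$.

By a \emph{code} we mean an array $\alpha=(\alpha_{\gamma i})$ with entries in $\{0,\dots,N-1\}$. For a sequence $(\beta_0,\dots,\beta_k)$ with such entries put $[\beta]=\sum_iN^i\beta_i$. This number determines the sequence. In particular $[\alpha_\gamma]=\sum_iN^i\alpha_{\gamma i}$.

\begin{lem}\label{views}
Let $\theta\in\{0,\frac12\}$, and let $\eta$ be small enough. Then for every code $\alpha$ there is $A_\alpha\in\G$, with $A_\alpha=O(\eta)$, such that $1-A_0v>0$ on all long rods for $A=A_\alpha$, and the discs $D_{\gamma i\beta}=\pi_{A_\alpha}(R_{\gamma i\beta})$ and $D^*_{\gamma i\beta}=\pi_{A_\alpha}(R^*_{\gamma i\beta})$ have the following properties:
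\begin{enumerate}
\item $D^*_{\gamma i\beta}$ lies in the open ball of radius $3\rho$ around $p_\gamma$, and $D_{\gamma i\beta}$ contains the intersection of its hyperplane with $\Omega_\gamma$;
\item any $k$ hyperplanes from different families of the group $\gamma$ meet in a point of $\Omega_\gamma$;
\item $h_{\gamma i\beta}$ is strictly increasing in $\beta$;
\item $\sum_ih_{\gamma i\beta_i}$ has the same sign as $[\beta]-[\alpha_\gamma]-\theta$, and vanishes when the latter does.
\end{enumerate}
\end{lem}

\begin{proof}
Summing \eqref{h} over $i$ we get
$$\sum_ih_{\gamma i\beta_i}=\lambda_\gamma(A)+\eta[\beta]+O(|A|^2+\eta^2).$$
By Lemma \ref{basis}(3) and the implicit function theorem, the $g$ equations $\sum_ih_{\gamma i\alpha_{\gamma i}}=-\theta\eta$ have a solution $A_\alpha=O(\eta)$. For this solution
$$\sum_ih_{\gamma i\beta_i}=\eta\big([\beta]-[\alpha_\gamma]-\theta\big)+O(\eta^2),$$
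and the error is zero for $\beta=\alpha_\gamma$. This proves (4). Property (3) follows from \eqref{h}. As $\eta\to0$, the discs $D_{\gamma i\beta}$ and $D^*_{\gamma i\beta}$ tend to the discs of radii $\rho$ and $2\rho$ in $p_\gamma+\ker\ell_{\gamma i}$ centered at $p_\gamma$. This gives (1) and (2). There are finitely many codes, so one $\eta$ serves for all of them.
\end{proof}

Fix such an $\eta$. By Lemma \ref{basis}(2) we may also assume that rods of different families differ in every coordinate $v_j$. In particular all long rods are disjoint.

Put $M=g(k+1)$. For $k\ge2$ let $\mu_{\gamma i}=1$. For $k=1$ let the numbers $\mu_{\gamma i}$ be $1,2,4,\dots,2^{M-1}$ in some order. We now replace every rod of the family $(\gamma,i)$ by $\mu_{\gamma i}$ thin spheres.

\begin{lem}\label{spheres}
Let $d\ge2^{M+1}e$ be even and let $\delta>0$. There is a non-empty open subset of $\Pd$ such that, for every $F$ in it, the whole zero set $X$ of $F$ in $\RP^n$ is a manifold defined by $F$ and contained in $\R^n$, with the following properties.
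\begin{enumerate}
\item $X$ has $\mu_{\gamma i}$ components for each rod $R_{\gamma i\beta}$, and no others. They lie within distance $\delta$ of $R^*_{\gamma i\beta}$.
\item For every code $\alpha$ and all $A$ close to $A_\alpha$, the center $\Lambda_A$ misses $X$. The image under $\pi_A$ of each component belonging to $R_{\gamma i\beta}$ contains $D_{\gamma i\beta}$ and lies within distance $\delta$ of $D^*_{\gamma i\beta}$.
\item If $c=1$, each component bounds a strictly convex body.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P(x)=x(x-1)\cdots(x-e+1)$. For each family consider, in its coordinates \eqref{coord}, the polynomials
$$G=\sum_{j=0}^lP(s_j)^2+\varepsilon^2(|t|^2-\kappa),$$
where $\kappa$ runs over $\mu_{\gamma i}$ distinct numbers in $[2,3]$. They have degree $2e$.

If $G\le0$ and $\varepsilon$ is small, then every $s_j$ is close to a root of $P$. Near these roots $(P^2)''>0$, so the Hessian of $G$ is positive definite there. Hence $\{G\le0\}$ consists of $N$ compact convex bodies with smooth, positively curved boundaries. Each contains one rod in its interior. For small $\varepsilon$ it lies in an arbitrarily small neighborhood of the long rod, so bodies around different rods are disjoint.

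Let $F_1$ be the product of all the polynomials $G$. For $1\le j<c$, let $F_{j+1}$ be the product of the polynomials $P(s_j)$ over all families. It is a polynomial in $v_j$ alone, with simple roots. All these polynomials have degree at most $d$. The equations $F_2=\dots=F_c=0$ define a union of parallel flats of dimension $m+1$, which is $\R^n$ if $c=1$. For small $\varepsilon$ each body meets just one of these flats, namely the one containing its rod. The intersection is a convex body $B$ of dimension $m+1$. The real affine zero set of $(F_1,\dots,F_c)$ is the disjoint union of the spheres $\partial B$, and the rank along it is $c$.

Let $A=A_\alpha$. For small $\varepsilon$ we have $1-A_0v>0$ on $B$. On this part of the flat of $B$ the mapping $\pi_A$ is a submersion, whose fibers are open pieces of affine subspaces of dimension $m+1-k\ge1$. A fiber through a point of the rod passes through the interior of $B$, so it meets $\partial B$ transversely. Thus every point of the compact set $D_{\gamma i\beta}$ is the image of a regular point of $\pi_A|_{\partial B}$. Consequently (1)--(3) hold for small $\varepsilon$, and they survive small perturbations of $A$ and of the spheres.

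Finally, $F_1$ is positive outside the bodies. Add to it $\sigma(1+|y|^2+|v|^2)^{d/2}$ with small $\sigma>0$, and homogenize all the equations to degree $d$. The first form is now positive outside the bodies, also at infinity. So the entire projective zero set is a small deformation of the union of the spheres. The same holds for all nearby $F\in\Pd$.
\end{proof}

\section{The number of projections}\label{seccount}

A topological equivalence may permute the components of $X$. We have to check that it nevertheless remembers the code, up to a bounded ambiguity.

\begin{lem}\label{invariant}
Let $\theta=0$, let $\delta$ be small enough, and let $X$ be as in Lemma \ref{spheres}. For $A$ close to $A_\alpha$, the topological type of $\pi_A|_X$ determines the multiset of the $M$ numbers $\min(\alpha_{\gamma i},N-1-\alpha_{\gamma i})$.
\end{lem}

\begin{proof}
Assume first that $k\ge2$. Let $K_{\gamma i\beta}$ be the image of the component belonging to $R_{\gamma i\beta}$. An equivalence of two projections gives a homeomorphism of the target which carries one collection of these sets onto the other. We show that the multiset can be read from the unlabeled collection.

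By Lemma \ref{views}(1)--(3), two distinct sets $K$ meet if and only if they belong to different families of the same group. So the division into groups and families is determined.

Since $\sum_i\ell_{\gamma i}=0$, the $k+1$ hyperplanes $\ell_{\gamma i}=h_{\gamma i\beta_i}$ have a common point exactly when $\sum_ih_{\gamma i\beta_i}=0$. By Lemma \ref{views}(4) this happens only for $\beta=\alpha_\gamma$. The common point then lies in $\Omega_\gamma$, and hence in all the discs $D_{\gamma i\alpha_{\gamma i}}$. For small $\delta$ it follows that $\bigcap_iK_{\gamma i\beta_i}\ne\emptyset$ if and only if $\beta=\alpha_\gamma$. Thus in every family the \emph{distinguished} member $K_{\gamma i\alpha_{\gamma i}}$ is determined.

It remains to recover the order of a family $(\gamma,i)$ up to reversal. Write $K_\beta$ for its members. Choose any $k-1$ other families of the group, and let $Y$ be the intersection of their distinguished members. We claim that, for distinct $\beta,\beta',\beta''$, the number $\beta'$ lies between $\beta$ and $\beta''$ if and only if every connected subset of $Y$ which meets $K_\beta$ and $K_{\beta''}$ also meets $K_{\beta'}$.

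The hyperplanes of the $k-1$ chosen members meet in a line $L$, on which $\ell_{\gamma i}$ is a coordinate. The set $Y$ contains $L\cap\Omega_\gamma$ and lies within distance $O(\delta)$ of $L$. Let $z_\beta\in L$ be the point where $\ell_{\gamma i}=h_{\gamma i\beta}$. It belongs to $\Omega_\gamma$. If $\beta'$ is not between $\beta$ and $\beta''$, the segment $[z_\beta,z_{\beta''}]\subset Y$ joins $K_\beta$ to $K_{\beta''}$ and misses $K_{\beta'}$. If $\beta'$ is between them, then a connected set as in the claim contains a point with $\ell_{\gamma i}=h_{\gamma i\beta'}$. This point is close to $z_{\beta'}$, so it lies in $\Omega_\gamma$, and therefore in $D_{\gamma i\beta'}\subset K_{\beta'}$. The claim follows. The numbers of members on the two sides of the distinguished one are $\alpha_{\gamma i}$ and $N-1-\alpha_{\gamma i}$, which proves the lemma for $k\ge2$.

Now let $k=1$. The sets $D_{\gamma i\beta}$ are points. By Lemma \ref{views} they are distinct, except that $D_{\gamma0\alpha_{\gamma0}}=D_{\gamma1\alpha_{\gamma1}}$ for each $\gamma$. The image $\pi_A(X)$ consists of short disjoint intervals around these points. The number of components of $X$ over an interval is $\mu_{\gamma i}$ for an ordinary point of the family $(\gamma,i)$, and $\mu_{\gamma0}+\mu_{\gamma1}$ for the double point. All these numbers are different, so the groups, the families and the double points are determined. The intervals of one group are consecutive in the target. Their linear order is determined up to reversal: if the target is a circle, then $g\ge2$ and we can cut it at another group. On the two sides of the double point there are $\alpha_{\gamma i}$ and $N-1-\alpha_{\gamma i}$ intervals of the family $(\gamma,i)$.
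\end{proof}

We arrive at the main result.

\begin{theo}\label{main}
Let $1\le k\le m<n$. Put $g=k(n-k)$ in the parallel case and $g=(k+1)(n-k)$ in the central case. For all sufficiently large $d$,
$$C^{-1}d^{\,g(k+1)(n-k+1)}\le\max_X\tau(X)\le C\,d^{\,g(k+1)(n-k+1)},$$
where $X$ runs over the $d$-algebraic manifolds of dimension $m$ in $n$-space. For even $d$, the lower bound holds for the whole real zero set of every $F$ in a non-empty open subset of $\Pd$.
\end{theo}

\begin{proof}
The upper bound is Theorem \ref{upper}. Let $d$ be large and even, and put $e=\lfloor d/2^{M+1}\rfloor$. Take $\theta=0$ and $\delta$ as in Lemma \ref{invariant}. Let $F$ belong both to $U_d$ and to the open set of Lemma \ref{spheres}.

For each of the $N^M$ codes $\alpha$ choose a real matrix $A\notin\overline{E_F}$ close to $A_\alpha$. By Lemma \ref{W} the projection $\pi_A|_X$ is topologically stable. By Lemma \ref{invariant} at most $2^MM!$ codes give the same topological type. Therefore
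$$\tau(X)\ge\frac{N^M}{2^MM!}=\frac{e^{\,g(k+1)(l+1)}}{2^MM!}.$$
For odd $d$, take the example of degree $d-1$ and multiply its equations by $u_0$.
\end{proof}

\begin{re}
The proof of Theorem \ref{upper} now shows that the exponent in Lemma \ref{degree} is sharp as well. For $k=1$, Theorem \ref{main} says that the largest number of topological types of stable height functions on a compact hypersurface of degree at most $d$ in $\R^n$ has order $d^{\,2n(n-1)}$.
\end{re}

\section{Opaque surfaces}\label{secopaque}

In this section $n=3$ and $k=m=2$. Thus $N=e^2$, and $g$ equals $2$ in the parallel case and $3$ in the central case. Theorem \ref{main} concerns transparent surfaces, whereas in the aspect graph of a solid only what can be seen is taken into account.

\begin{defi}
Let $X\subset\R^3$ bound a compact solid, and let the eye be outside the solid, possibly at infinity. A critical point of the projection is \emph{visible} if the segment or ray joining it to the eye misses the interior of the solid. The \emph{visible contour} is the image of the set of visible critical points. Two visible contours are \emph{equivalent} if a homeomorphism of the target carries one onto the other.
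\end{defi}

We use the surfaces of Lemma \ref{spheres} with $\theta=\frac12$, and with $\eta$ and then $\delta$ small. In the parallel case we look from $v=+\infty$. In the central case we first apply the projective transformation $(y,v)\mapsto(y,1)/(v+\kappa)$, where $\kappa>1+\max|b_{\gamma i}|$. It takes $X$ to a compact surface of the same degree, whose third coordinate is bounded below by a positive constant. It takes the eye to a point within $O(\eta)$ of the origin. In both cases points with larger $v$ are nearer to the eye. Hence in every group family $2$ hides family $1$, and both hide family $0$.

We consider only codes for which, for every $\gamma$,
\begin{equation}\label{codes}
1\le\alpha_{\gamma2}\le N-2,\qquad \nu_\gamma:=\alpha_{\gamma0}+N\alpha_{\gamma1}\le N^2-2 .
\end{equation}

\begin{lem}\label{contour}
Let $\alpha$ satisfy \eqref{codes} and let $A$ be close to $A_\alpha$. The equivalence class of the visible contour determines $\alpha$ up to at most $2^gg!$ possibilities.
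\end{lem}

\begin{proof}
We begin by describing the contour. The images $K_{\gamma i\beta}$ of the components are thin convex sets with smooth boundaries, and these boundaries are the sets of critical values. Two segments $D$ from different families of a group cross at an interior point of both. By Lemma \ref{views}(4), no three segments $D^*$ have a common point, and hence no three sets $K$ do.

Over a segment $D$, the boundary of the corresponding $K$ consists of a concave and a convex graph, both of height at most $\delta$. Near a crossing they have slope $O(\delta)$. So at each crossing the two boundaries meet transversely in exactly four points. To get the visible contour we delete from each boundary the parts covered by nearer sets. The result is a trivalent graph with four vertices at each crossing.

Each group gives one connected component of this graph. Indeed, the boundaries in family $2$ are entirely visible, and consecutive ones are joined by visible arcs of family $1$. Every visible arc of family $0$ or $1$ ends on a visible arc of a nearer family.

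Call a face of the graph \emph{lit} if it lies in the image of the solid, and \emph{empty} otherwise. We claim that an equivalence preserves this distinction. Since $g\ge2$, there is a unique face which touches several components of the graph, and it is empty. At every vertex exactly one of the three corners is empty. If the empty corner is known at one end of an edge, then the status of the faces on both sides of the edge is known. This determines the empty corner at the other end. Each component of the graph has a vertex on the outer face, so the claim follows by connectedness.

Consider the lit faces of one group. Family $2$ gives $N$ faces with $8N$ vertices each, which we call \emph{front faces}. A face of family $1$ has at most $4N+4$ vertices, and a face of family $0$ has at most four. As $4N+4<8N$, the front faces can be recognized. Two of them are consecutive if and only if some lit face shares an edge with both. Hence their order is determined up to reversal.

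For two consecutive front faces, add up the numbers $(\#\text{vertices}-4)/4$ over all lit faces which share an edge with both. A face of family $0$ contributes zero. A face of family $1$ contributes the number of its crossings with family $0$. So the sum is the number of crossings of families $0$ and $1$ which lie between the two front faces.

At the crossing of the members $\beta_0$ and $\beta_1$ we have $\ell_{\gamma2}=-h_{\gamma0\beta_0}-h_{\gamma1\beta_1}$. By Lemma \ref{views}(4), this crossing lies between the front faces $\alpha_{\gamma2}$ and $\alpha_{\gamma2}+1$ if $\beta_0+N\beta_1\le\nu_\gamma$. Otherwise it lies between the front faces $\alpha_{\gamma2}-1$ and $\alpha_{\gamma2}$. Thus the sequence of our sums is
$$\underbrace{0,\dots,0}_{\alpha_{\gamma2}-1},\quad N^2-1-\nu_\gamma,\quad \nu_\gamma+1,\quad \underbrace{0,\dots,0}_{N-2-\alpha_{\gamma2}} .$$
By \eqref{codes} both middle terms are positive, so the sequence determines $\alpha_{\gamma0},\alpha_{\gamma1},\alpha_{\gamma2}$. The contour determines these $g$ sequences up to permuting them and reversing some of them.
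\end{proof}

\begin{theo}\label{opaque}
For every sufficiently large even $d$ there is a non-empty open set of smooth compact surfaces of degree $d$ in $\R^3$, each of which has at least $C^{-1}d^{12}$ pairwise inequivalent visible contours under parallel projection. There is also such a set of surfaces with at least $C^{-1}d^{18}$ pairwise inequivalent visible contours under central projection. Each of these types of contour is seen from an open set of viewpoints.
\end{theo}

\begin{proof}
Put $e=\lfloor d/2^{M+1}\rfloor$. There are $\big((N-2)(N^2-1)\big)^g$ codes satisfying \eqref{codes}. For each of them, the description in the proof of Lemma \ref{contour} shows that the type of the contour is constant for $A$ near $A_\alpha$. By the same lemma we obtain at least
$$\frac{\big((e^2-2)(e^4-1)\big)^g}{2^gg!}\ge C^{-1}d^{\,6g}$$
inequivalent contours. It remains to put $g=2$ and $g=3$.
\end{proof}

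\begin{re}
Viewpoints with inequivalent visible contours belong to different aspects. Hence the bounds $O(d^{12})$ and $O(d^{18})$ of \cite{pet,rie} cannot be lowered, whether aspects are counted as regions of viewpoints or as types of pictures. Since the examples fill an open set, they include surfaces whose complexification is smooth and general. Their real parts have many components. We do not determine the growth for surfaces with connected real part, nor the best constants.
\end{re}

\end{document}
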